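\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\tp}{^{\top}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\ii}{\mathrm i}
\newcommand{\vs}{\varsigma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\tr}{tr}
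\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Spiked eigenvalues of high-dimensional sample autocovariance matrices: a CLT throughout the supercritical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a joint central limit theorem (CLT), with explicit centering and covariance, for the spiked eigenvalues of sample autocovariance matrices in a high-dimensional factor model. (1) The spikes may be bounded or divergent, in any proportion to each other, provided they stay above the phase transition. (2) The noise needs only a finite fourth moment, and the loadings and the lag are arbitrary. (3) With $n$ summands, the number of factors may be $o(\sqrt n)$ and the relative gap between spikes may be of any order larger than $n^{-1/2}$. Both rates are sharp for our centering, and we identify the limit when spikes coalesce. A single factor can produce two spiked eigenvalues, and the theorem covers both.
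\end{abstract}

\section{Introduction}
When many time series are recorded together, their serial dependence is often carried by a few latent factors. \citet{LY} recover such factors from the spectrum of $\widehat\Sigma_\tau\widehat\Sigma_\tau\tp$, where $\widehat\Sigma_\tau$ is the sample autocovariance matrix at lag $\tau$. White noise does not contribute to the population version of this matrix. It does contribute to the sample version once the dimension is comparable to the sample size $T$. Inference then requires the location and the fluctuations of the large, or spiked, sample eigenvalues.

For pure noise and a fixed lag, \citet{LPY} found the limiting spectral distribution, and \citet{WY} proved that the largest eigenvalue tends to its right edge. \citet{LWY} found a phase transition and the first-order limits for finitely many bounded factors at lag one. Related first-order results are due to \citet{TL}, who show that the number of outliers of an autocovariance matrix between past and future need not match the dimension of the signal, and to \citet{MZ}, who treat spiked cross-covariance matrices.

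The closest work, and the only one we know on fluctuations in this setting, is \citet{BHNY}. It gives a CLT for one eigenvalue at a time, in the spirit of \citet{CHP} for covariance matrices. There the noise is Gaussian, all factor strengths diverge, their ratios are restricted, and the centering solves an equation involving expected resolvents. The number of factors $K$ is assumed to be $o(T^{1/4})$. When the autocorrelations are bounded away from zero, the gap and ratio conditions together in fact force $K=O(\log T)$. Non-Gaussian noise and better exponents are left open.

Our main contribution is a joint CLT without these restrictions (Theorem~\ref{th:clt}). One explicit formula covers bounded supercritical spikes, for which we know of no earlier CLT, and spikes that diverge at any rate. It holds for noise with four moments and for every lag, including lags proportional to $T$. The conditions on the number, the relative size and the separation of the spikes are replaced by one inequality. We show that this inequality cannot be relaxed, and we find the limit law of coalescing spikes (Theorem~\ref{th:cluster}).

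The analysis also corrects the earlier picture in two places. Each factor gives two candidate outliers, and the smaller one can separate from the bulk (Remark~\ref{re:two}). Also, the scaling in \citet{BHNY} is valid only if the standard deviation of the factor times its autocorrelation diverges (Remark~\ref{re:scale}). We do not treat spikes that approach the transition point, or the fluctuations at the edge of the bulk.

The main difficulties are that non-Gaussian noise cannot be rotated to put the loadings in canonical form, and that the spikes may live on many scales. As in \citet{BGN} and \citet{LWY}, we reduce the problem to a small matrix of resolvent entries. We use the inertia of this matrix rather than its determinant, so estimates at deterministic points suffice. These estimates use the cumulant method of \citet{KKP}, in the isotropic form of \citet{HKR}. The dependence on the fourth cumulant and the matrix-valued limit for coalescing spikes have known analogues in other ensembles \citep{BY,CDF,KY}.

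Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} states the results and outlines the proofs. Appendices~\ref{app:loc} and~\ref{app:clt} derive the theorems from estimates proved in Appendices~\ref{app:res} and~\ref{app:forms}.

\section{Model Setting}\label{sec:model}
We observe $\mathbf y_1,\dots,\mathbf y_T\in\R^N$ given by
\[
\mathbf y_t=\sum_{k=1}^K\sigma_k\mathbf u_kf_{kt}+\boldsymbol\epsilon_t,\qquad f_{kt}=\sum_{l\ge0}\phi_{kl}\,\xi_{k,t-l},
\]
and write $\gamma_k(h)=\E f_{k0}f_{kh}$. For a lag $\tau\ge1$, put
\[
n=T-\tau,\qquad c=N/n,\qquad\rho=\max(1-\tau/n,0),\qquad \widehat\Sigma_\tau=\frac1n\sum_{t=1}^n\mathbf y_{t+\tau}\mathbf y_t\tp .
\]
Let $s_1\ge s_2\ge\cdots$ be the singular values of $\widehat\Sigma_\tau$, so that $\lambda_j=s_j^2$ are the eigenvalues of $\widehat\Sigma_\tau\widehat\Sigma_\tau\tp$. Dividing by $T$ instead of $n$ only multiplies each $s_j$ by $n/T$.

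\subsection{Assumptions}
The following is in force throughout. All of $N,K,\tau,\sigma_k,\mathbf u_k$ and $\phi_k=(\phi_{kl})_l$ may depend on $n$.

\begin{assumption}\label{as}
\begin{enumerate}
\item[(a)] $n\to\infty$, and $c$ tends to a limit in $(0,\infty)$.
\item[(b)] The $\epsilon_{it}$ are i.i.d.\ with a fixed law of mean $0$, variance $1$ and finite fourth moment. We write $\kappa_4=\E\epsilon_{it}^4-3$.
\item[(c)] The $\xi_{kt}$ are i.i.d.\ with a fixed law of mean $0$, variance $1$ and finite fourth moment. They are independent of the noise.
\item[(d)] The $\mathbf u_k=(u_{ki})_i$ are deterministic and orthonormal, $\sigma_k>0$, $\|\phi_k\|_{\ell_2}=1$, and $\|\phi_k\|_{\ell_1}$ is bounded uniformly in $k$ and $n$.
\end{enumerate}
\end{assumption}

\subsection{Notations and Preliminaries}
We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for a two-sided bound. Constants may depend on Assumption~\ref{as} and on a fixed $\delta>0$. We write $\langle A,B\rangle=\tr AB\tp$, and $n_\pm(A)$ for the numbers of positive and negative eigenvalues of a symmetric matrix $A$.

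The function
\[
\psi(\zeta)=c\zeta+\frac{\zeta}{\zeta^2-1},\qquad\zeta>1,
\]
is strictly convex. Its minimum $s_*=\psi(\zeta_*)$ is attained where $c(\zeta^2-1)^2=\zeta^2+1$, so
\[
\zeta_*^2=1+\frac{1+\sqrt{1+8c}}{2c},\qquad s_*^2=\frac{-1+20c+8c^2+(1+8c)^{3/2}}{8}.
\]
Each factor $k$ carries two \emph{indices} $a=(k,\vs)$, $\vs=\pm1$. Put $\bar a=(k,-\vs)$, $\sigma_a=\sigma_k$ and $\gamma_a=\vs\gamma_k(\tau)$. Let $\zeta_a$ be the positive root of
\begin{equation}\label{root}
c(\zeta^2-1)=\sigma_a^2(1+\gamma_a\zeta),\quad\text{that is,}\quad \zeta_a=\frac{\sigma_a^2\gamma_a+D_a}{2c},\quad D_a=\sqrt{\sigma_a^4\gamma_a^2+4c(c+\sigma_a^2)}.
\end{equation}
The other root is $-\zeta_{\bar a}$. We call $a$ \emph{supercritical} if $\zeta_a\ge\zeta_*+\delta$. In that case $\sigma_a^2\ge c(\zeta_a-1)\gtrsim1$. Relative distances are measured by the metric $d(\zeta,\zeta')=|\zeta-\zeta'|/(\zeta+\zeta')$. The influence of an index $b$ at the point $\zeta\geq1$ is measured by
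\begin{equation}\label{omega}
\omega_b(\zeta)=\frac{1+\sigma_b^2}{\zeta+\sigma_b^2(|\gamma_b|+\zeta^{-1})},\qquad \frac1{2\zeta}\le\omega_b(\zeta)\le\frac1\zeta+\min\Big\{\frac1{|\gamma_b|},\,\zeta,\,\sigma_b\Big\}.
\end{equation}

Next we linearise the noise. Let $E_\tau=n^{-1/2}(\boldsymbol\epsilon_{\tau+1},\dots,\boldsymbol\epsilon_{\tau+n})$, $E_0=n^{-1/2}(\boldsymbol\epsilon_1,\dots,\boldsymbol\epsilon_n)$ and
\[
\bE=\diag(E_\tau,E_0),\qquad J=\begin{pmatrix}0&I_n\\I_n&0\end{pmatrix},\qquad H_0=\bE J\bE\tp,\qquad X=\begin{pmatrix}0&\bE\\\bE\tp&0\end{pmatrix}.
\]
The eigenvalues of $H_0$ are the singular values of $E_\tau E_0\tp$ and their negatives. For $\zeta>\zeta_*$ put $w=1/\zeta$, $\nu=(1-w^2)^{-1}$, $z=\psi(\zeta)$ and
\[
G=\big(\diag(zI_{2N},J)+X\big)^{-1},\quad M=\diag\Big(\frac wcI_{2N},\,\nu(J+w)\Big),\quad\Lambda=\diag(\zeta I_{2N},I_{2n}).
\]
With $S=\diag(w\nu I_{2N},wI_{2n})$ we have $G^{-1}-M^{-1}=X+S$, hence
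\begin{equation}\label{GM}
G-M=-G(X+S)M=-M(X+S)G.
\end{equation}

The letter $i$ runs over $1,\dots,N$, and $t$ runs over $\cT=\{1,\dots,n\}\cup\{\tau+1,\dots,\tau+n\}$. Let $P_i$ be the $(2N+2n)\times2$ matrix whose columns are the basis vectors belonging to row $i$ of $E_\tau$ and of $E_0$. Let $Q_t$ be the analogous matrix for the columns of $E_\tau$ and $E_0$ that contain $\boldsymbol\epsilon_t$, with a zero column if there is none. Then
\[
X=n^{-1/2}\sum_{i,t}\epsilon_{it}B_{it},\qquad B_{it}=P_iQ_t\tp+Q_tP_i\tp .
\]
For a vector $v$ write $v_i=P_i\tp v$ and $v_t=Q_t\tp v$, both in $\R^2$. The $2\times2$ blocks $R_{ii},R_{it},R_{ti},R_{tt}$ of a matrix $R$ are defined in the same way. Since $\tau\ge1$, we have $M_{tt}=w\nu Q_t\tp Q_t$. So $\cT$ splits into at most three intervals, called \emph{windows}, on each of which $M_{tt}$ is constant.

Primed quantities belong to a second point $\zeta'$. Put $\eta=ww'/c$, and define a self-adjoint map on $2\times2$ matrices by
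\begin{equation}\label{F}
\cF\mathsf a=\nu\nu'\begin{pmatrix}ww'\mathsf a_{11}+\mathsf a_{22}&\rho ww'\mathsf a_{12}\\ \rho ww'\mathsf a_{21}&\mathsf a_{11}+ww'\mathsf a_{22}\end{pmatrix},\qquad\cR=(1-\eta\cF)^{-1}.
\end{equation}
The norm $\|\eta\cF\|=\eta\nu\nu'(1+ww')$ increases in $w$ and $w'$, and equals $1$ at $\zeta=\zeta'=\zeta_*$. Hence $\|\cR\|\lesssim1$ for $\zeta,\zeta'\ge\zeta_*+\delta$.

\section{Main results}\label{sec:main}
\subsection{Location of Spiked Eigenvalues}
Let $\zeta_{(j)}$ be the $j$-th largest of the $2K$ numbers $\zeta_a$, with $\zeta_{(j)}=1$ for $j>2K$.

\begin{theorem}\label{th:loc}
Let $j=o(n)$ and $\zeta^\circ=\max(\zeta_{(j)},\zeta_*)$. If $\sum_b\omega_b(\zeta^\circ)=o(\sqrt n)$, then $s_j/\psi(\zeta^\circ)\to1$ in probability.
\end{theorem}

\begin{remark}\label{re:two}
After a change of variable, \eqref{root} is the equation found by \citet{LWY} for $\tau=1$. They retain one of its two solutions for each factor. Theorem~\ref{th:loc} shows that both count. As $\sigma_k\to\infty$, the smaller of the two roots tends to $1/|\gamma_k(\tau)|$, which may exceed $\zeta_*$. For instance, if $K=1$, $c=1$, $\gamma_1(\tau)=1/2$ and $\sigma_1\to\infty$, then $s_2\to8/3>\sqrt{27}/2=s_*$. Counting outliers can therefore double the number of factors.
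\end{remark}

\subsection{Central Limit Theorem for Spiked Eigenvalues}
For a supercritical index $a$, define its rank, centering and scale by
\[
j(a)=1+\#\{b:\zeta_b>\zeta_a\},\qquad\theta_a=\psi(\zeta_a),\qquad h_a=\frac{\sigma_a^2\zeta_a\psi'(\zeta_a)}{D_a}.
\]
For a set of indices $I\ni a$, put
\[
\cK_a(I)=\sum_{b\notin I}\frac{\omega_b(\zeta_a)}{d(\zeta_a,\zeta_b)}+\frac{\omega_a(\zeta_a)}{\min_{b\notin I}d(\zeta_a,\zeta_b)},\qquad\cK_a=\cK_a(\{a\}),
\]
where an empty minimum equals $1$. We regard $\cK_a$ as the effective number of factors seen from $a$.

To give the covariance, let $a=(k,\vs)$ and $b=(l,\vs')$ be supercritical. Put $w=1/\zeta_a$, $w'=1/\zeta_b$, $\chi=\eta\nu\nu'$ and
\begin{align*}
F_a&=\frac1{\sqrt n}\sum_{t=1}^n\Big(\vs f_{kt}f_{k,t+\tau}+\frac w2(f_{kt}^2+f_{k,t+\tau}^2)\Big),\\
r_0&=ww'+\vs\vs',\qquad g_0=r_0+(\vs w'+\vs'w)\gamma_k(\tau),\\
r_1&=\rho ww',\qquad\qquad g_1=r_1+\rho\big[(\vs w'+\vs'w)\gamma_k(\tau)+\vs\vs'\gamma_k(2\tau)\big].
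\end{align*}
Then set
\begin{equation}\label{Omega}
\Omega_{ab}=\Cov(F_a,F_b)+1_{k=l}\sum_{m=0}^1\frac{\chi g_m^2+2\sigma_k^{-2}g_m+\sigma_k^{-4}r_m}{1-\chi r_m}+\kappa_4\,\frac{(1+\rho)ww'}{2\sigma_k^2\sigma_l^2}\sum_{i}u_{ki}^2u_{li}^2 .
\end{equation}
These numbers are bounded, so they always converge along subsequences.

\begin{theorem}\label{th:clt}
Let $A$ be a set of supercritical indices, of fixed size, with $\cK_a=o(\sqrt n)$ for each $a\in A$. If $(\Omega_{ab})_{a,b\in A}\to\Omega$, then
\[
\Big(\frac{\sqrt n}{h_a}\,(s_{j(a)}-\theta_a)\Big)_{a\in A}\Rightarrow \mathcal N(0,\Omega).
\]
\end{theorem}

\begin{remark}
By \eqref{omega}, $\omega_b(\zeta_a)$ is bounded as soon as one of $1/|\gamma_b|$, $\sigma_b$ and $\zeta_a$ is. Suppose this holds uniformly in $b$. If the relative gap around $\zeta_a$ is bounded below, the hypothesis is satisfied whenever $K=o(\sqrt n)$. If $K$ is fixed, it is satisfied whenever that gap is of larger order than $n^{-1/2}$. The other factors may be much stronger, tied with each other, critical or subcritical.
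\end{remark}

\begin{remark}
If $\tau$ and $\phi_k$ are fixed, Bartlett's formula \citep[Section 7.3]{BD} gives
\[
\Var F_a=2\int g^2+(\E\xi_{11}^4-3)\Big(\int g\Big)^2+o(1),\qquad g(\lambda)=(\vs\cos\tau\lambda+w)\Big|\sum_l\phi_{kl}e^{\ii l\lambda}\Big|^2,
\]
where the integrals are averages over $[0,2\pi]$. The function $g$ has a zero and is not identically zero. As $\E\xi_{11}^4\ge1$, it follows that $\liminf\Omega_{aa}>0$. The law of the noise enters \eqref{Omega} only through the last term, which disappears for delocalised loadings or divergent strengths.
\end{remark}

For divergent spikes we obtain the form of the CLT given by \citet{BHNY}, under much weaker conditions and with an explicit centering. Let
\[
\mu_k=\sigma_k^4\gamma_k(\tau)^2,\qquad \gamma_{\min}=\min_k|\gamma_k(\tau)|,\qquad v_k^2=\Var\Big(n^{-1/2}\sum_{t=1}^nf_{kt}f_{k,t+\tau}\Big).
\]

\begin{corollary}\label{cor}
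Suppose $K=o(\sqrt n\,\gamma_{\min})$. Let $k$ be such that $\sqrt{\mu_k}\,\gamma_{\min}\to\infty$, $v_k\gtrsim1$, and $|\mu_l/\mu_k-1|\gtrsim1$ for $l\ne k$. If $\mu_k$ is the $j$-th largest of $\mu_1,\dots,\mu_K$ and $a=(k,\operatorname{sign}\gamma_k(\tau))$, then
\[
\sqrt n\,\frac{|\gamma_k(\tau)|}{2v_k}\Big(\frac{\lambda_j}{\theta_a^2}-1\Big)\Rightarrow\mathcal N(0,1).
\]
\end{corollary}

\begin{remark}\label{re:scale}
Let $K=1$, $\sigma=\sigma_1\to\infty$ and $\gamma=\gamma_1(\tau)>0$, and let $a=(1,+1)$. Then $h_a/\theta_a\sim(\gamma^2+4c/\sigma^2)^{-1/2}$. This agrees with the scale $1/\gamma$ of \citet{BHNY} exactly when $\sigma\gamma\to\infty$. Their assumptions for a diverging lag allow $\sigma=1/\gamma=\log T$. In that case Theorem~\ref{th:clt} shows that the statistic in Corollary~\ref{cor} has asymptotic variance $1/(1+4c)$. So the condition $\sigma\gamma\to\infty$ must be added to their theorem.
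\end{remark}

\subsection{Coalescing Spikes and Sharpness}
When the gap condition fails, neighbouring spikes interact.

\begin{theorem}\label{th:cluster}
Let $I$ be a set of $r$ supercritical indices, $r$ fixed, and let $a\in I$ satisfy $\cK_a(I)=o(\sqrt n)$. Suppose that for $b\in I$,
\[
h_b/h_a\to\mathfrak h_b\in(0,\infty),\qquad\sqrt n(\theta_b-\theta_a)/h_a\to\vartheta_b\in\R .
\]
Let $j=\#\{b\notin I:\zeta_b>\zeta_a\}$. Along any subsequence on which the bounded covariances \eqref{covW} converge, the vector $(\sqrt n(s_{j+m}-\theta_a)/h_a)_{m=1}^r$ converges in law to the decreasingly ordered eigenvalues of
\[
\Big(\vartheta_b1_{b=b'}+\sqrt{\mathfrak h_b\mathfrak h_{b'}}\,W_{bb'}\Big)_{b,b'\in I}.
\]
Here $W$ is the centred symmetric Gaussian matrix with the limiting covariance.
\end{theorem}

Two spikes at relative distance $O(n^{-1/2})$ thus have, in general, a non-Gaussian limit. The next two examples, verified in Appendix~\ref{app:clt}, show that $\cK_a=o(\sqrt n)$ cannot be weakened to $\cK_a=O(\sqrt n)$.

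\begin{example}[Small gap]\label{ex:gap}
Let $K=1$, $\sigma_1\to\infty$, $\sigma_1=o(\sqrt n)$, $\sqrt n\,\gamma_1(\tau)\to\kappa>0$ and $v_1\to v>0$. Then $\cK_a\asymp\sqrt n$ for both indices. If $\bar\theta$ is the average of the two centerings, then $2\sqrt n(s_1-\bar\theta)/\sigma_1^2\Rightarrow|\mathcal N(\kappa,v^2)|$.
\end{example}

\begin{example}[Many factors]\label{ex:K}
Let $\tau=1$, $K/\sqrt n\to\kappa>0$ and $\sigma_k=n$ for all $k$. Let the $\xi_{kt}$ be Gaussian, $f_{1t}=(\xi_{1t}+\xi_{1,t-1})/\sqrt2$, and $f_{kt}=\xi_{kt}$ for $k\ge2$. For $a=(1,+1)$ we have $\cK_a\asymp\sqrt n$ and
\[
\sqrt n(s_1-\theta_a)/h_a\ge Z_n+\kappa+o_p(1),\qquad\text{where }Z_n\Rightarrow\mathcal N(0,\lim\Omega_{aa}).
\]
\end{example}

\subsection{Outline of the proof}
The proofs rest on three probabilistic inputs. The first is an isotropic law that is uniform up to $\zeta=\infty$. This uniformity lets us treat all strengths at once.

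\begin{proposition}\label{pr:iso}
There are events $\cB$, determined by the noise and with $\mathbb P(\cB)\to1$, on which $\|H_0\|<\psi(\zeta_*+\delta)$. Uniformly in $\zeta\ge\zeta_*+\delta$, in deterministic unit vectors $x,x'$ and in deterministic $R$ with $\|R\|\le1$,
\[
\E\,1_\cB|n^{-1}\tr R(G-M)|^2\lesssim n^{-2},\qquad\E\,1_\cB|x\tp\Lambda(G-M)\Lambda x'|^2\lesssim n^{-1}.
\]
\end{proposition}

The second is the corresponding CLT. Call a deterministic sequence of pairs $(\zeta,x)$ \emph{admissible} if $\zeta\ge\zeta_*+\delta$, $|x|\lesssim1$, and $y=M\Lambda x$ satisfies
\[
\max_t|y_t|\to0,\qquad n^{-1/2}\sum_{t\in\cT'}y_t\to0\quad\text{for each window }\cT'.
\]
For two pairs, put $\alpha=\sum_iy_iy_i'^\top$, $\beta=\sum_ty_ty_t'^\top$ and
\begin{equation}\label{C}
\cC(y,y')=2\langle\beta,\cR(2\alpha+\eta\beta)\rangle+2\langle\alpha,\cR\cF\alpha\rangle+\frac{\kappa_4}n\sum_{i,t}(y_i\tp M_{tt}y_i)(y_i'^\top M_{tt}'y_i').
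\end{equation}

\begin{proposition}\label{pr:clt}
For finitely many admissible pairs, the variables $\sqrt n\,x\tp\Lambda(G-M)\Lambda x$ are jointly asymptotically normal with mean zero and covariances \eqref{C}. That is, the difference of the characteristic functions tends to zero.
\end{proposition}

The third input is a standard fact about quadratic forms, which we prove for completeness.

\begin{lemma}\label{le:quad}
Let $\xi=(\xi_{kt})$, and let $A$ be symmetric with $\|A\|\lesssim1$ and rank $O(n)$. Then $Z=n^{-1/2}(\xi\tp A\xi-\tr A)$ satisfies $\Var Z\lesssim1$ and $\E e^{\ii Z}-e^{-\Var Z/2}\to0$.
\end{lemma}

Convolution with $\phi_k$ has norm at most $\|\phi_k\|_{\ell_1}$. So the lemma applies, uniformly in $k,l,h,h'$, to sums of $f_{k,t+h}f_{l,t+h'}$ over $O(n)$ values of $t$, and to finite linear combinations of such sums.

In Appendix~\ref{app:loc} we express the number of singular values above $\psi(\zeta)$ through the inertia of a $4K\times4K$ matrix. This matrix is diagonal up to entries of order $n^{-1/2}$. All but the critical coordinates can be eliminated at a cost $O_p(\cK_a/n)$. What remains is asymptotically Gaussian by Proposition~\ref{pr:clt} and Lemma~\ref{le:quad}.

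\begin{appendices}
\section{Counting outliers and proof of Theorem~\ref{th:loc}}\label{app:loc}
For $a=(k,\vs)$, let $f_k^+=(f_{k,t+\tau})_{t=1}^n$, $f_k^-=(f_{kt})_{t=1}^n$ and
\[
\tilde u_a=\frac{(\mathbf u_k,\vs\mathbf u_k)}{\sqrt2},\qquad\tilde f_a=\frac{(f_k^+,\vs f_k^-)}{\sqrt{2n}},\qquad x_a^0=(\tilde u_a,0),\qquad x_a=(-c\sigma_a^{-1}\tilde u_a,\tilde f_a).
\]
Let $\cW$ be the matrix with the $4K$ columns $\Lambda x_a^0,\Lambda x_a$, and let $\cE=\cW\tp G\cW-\E[\cW\tp M\cW]$. We write $\cE_{ab}$ for the entry belonging to $x_a$ and $x_b$. Thus
\begin{equation}\label{Eab}
\cE_{ab}=x_a\tp\Lambda(G-M)\Lambda x_b+\nu\big(\tilde f_a\tp(J+w)\tilde f_b-\E\,\tilde f_a\tp(J+w)\tilde f_b\big),
\end{equation}
and the other entries consist of the first kind of term only. Finally, put
\begin{equation}\label{pi}
\pi_a(\zeta)=\nu(w+\gamma_a)-\frac{c\zeta}{\sigma_a^2}=-\frac{c\nu}{\sigma_a^2\zeta}(\zeta-\zeta_a)(\zeta+\zeta_{\bar a}).
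\end{equation}

\begin{proposition}\label{pr:count}
Let $\zeta\ge\zeta_*+\delta$, and let $I$ be a deterministic set of indices with
\[
\cK:=\frac K\zeta+\sum_{b\notin I}\frac{\omega_b(\zeta)}{d(\zeta,\zeta_b)}=o(\sqrt n).
\]
There is a symmetric $|I|\times|I|$ matrix $\mathcal Q$ such that, with probability tending to one,
\[
\#\{j:s_j>\psi(\zeta)\}=\#\{b\notin I:\zeta_b>\zeta\}+n_+(\mathcal Q).
\]
If $I$ consists of boundedly many supercritical indices, then $\mathcal Q_{ab}=\pi_a(\zeta)1_{a=b}+\cE_{ab}+o_p(n^{-1/2})$.
\end{proposition}

\begin{proof}
We work on $\cB$. Let $\mathbf Y=\bE+\sum_a\sigma_a\tilde u_a\tilde f_a\tp$. This is the matrix $\bE$ with $\mathbf y_t$ in place of $\boldsymbol\epsilon_t$, so $H=\mathbf YJ\mathbf Y\tp$ has eigenvalues $\pm s_j$. Direct multiplication gives
\[
L:=\begin{pmatrix}zI&\mathbf Y\\\mathbf Y\tp&J\end{pmatrix}=G^{-1}+\cW\mathcal D\cW\tp,\qquad\mathcal D=\bigoplus_a\frac1\zeta\begin{pmatrix}2c&\sigma_a\\\sigma_a&0\end{pmatrix}.
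\]
Inertia is additive under Schur complements. Eliminating $J$ gives $n_-(L)=n+\#\{j:s_j>z\}$ and $n_-(G^{-1})=n$. Now compute $n_-$ of
\[
\begin{pmatrix}G^{-1}&\cW\\\cW\tp&-\mathcal D^{-1}\end{pmatrix}
\]
by eliminating either diagonal block. Since $n_\pm(\mathcal D)=2K$, we obtain
\begin{equation}\label{inertia}
\#\{j:s_j>z\}=n_+(\mathcal D^{-1}+\cW\tp G\cW)-2K.
\end{equation}
The $\tilde u_a$ are orthonormal, and $\E\,\tilde f_a\tp(J+w)\tilde f_b=(w+\gamma_a)1_{a=b}$. Hence $\mathcal D^{-1}+\E[\cW\tp M\cW]$ is block diagonal, with blocks
\[
\begin{pmatrix}0&\zeta/\sigma_a\\\zeta/\sigma_a&-2c\zeta/\sigma_a^2\end{pmatrix}+\begin{pmatrix}\zeta/c&-\zeta/\sigma_a\\-\zeta/\sigma_a&c\zeta/\sigma_a^2+\nu(w+\gamma_a)\end{pmatrix}=\begin{pmatrix}\zeta/c&0\\0&\pi_a(\zeta)\end{pmatrix}.
\]
The matrix in \eqref{inertia} is therefore this diagonal matrix plus $\cE$.

Give the coordinate $x_a^0$ the weight $\varkappa=1$, and the coordinate $x_a$ the weight $\varkappa=1+\sigma_a^{-2}$. Lemma~\ref{le:quad} gives $\E|\tilde f_a|^4\lesssim1$. Conditioning on the factors and using Proposition~\ref{pr:iso} and Lemma~\ref{le:quad}, we see that every entry satisfies
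\[
\E\,1_\cB\,\cE_{\iota\iota'}^2\lesssim\varkappa_\iota\varkappa_{\iota'}/n .
\]
By \eqref{root},
\[
(\zeta+\zeta_b)(\zeta+\zeta_{\bar b})=\zeta^2+\zeta D_b/c+1+\sigma_b^2/c\asymp\zeta^2+\zeta\sigma_b^2|\gamma_b|+\sigma_b^2 .
\]
With \eqref{pi}, this gives $(1+\sigma_b^{-2})/|\pi_b(\zeta)|\asymp\omega_b(\zeta)/d(\zeta,\zeta_b)$.

Let $O$ be the set of all coordinates except the $x_a$ with $a\in I$, and let $\Pi$ be the diagonal matrix above restricted to $O$. Then $\sum_{\iota\in O}\varkappa_\iota/|\Pi_{\iota\iota}|\lesssim\cK$. Markov's inequality yields
\[
\big\||\Pi|^{-1/2}\cE_{OO}|\Pi|^{-1/2}\big\|_F=O_p(\cK/\sqrt n)=o_p(1).
\]
So with probability tending to one, $\Pi+\cE_{OO}$ is invertible and has the inertia of $\Pi$, and $n_+(\Pi)=2K+\#\{b\notin I:\zeta_b>\zeta\}$. The first claim follows with the Schur complement
\[
\mathcal Q=\diag(\pi_a)_{a\in I}+\cE_{II}-\cE_{IO}(\Pi+\cE_{OO})^{-1}\cE_{OI}.
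\]
In the setting of the second claim, the last term has norm at most $2\||\Pi|^{-1/2}\cE_{OI}\|_F^2=O_p(\cK/n)=o_p(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loc}]
Fix a small $\varepsilon>0$. For $\zeta\asymp\zeta^\circ$ with $\zeta\ge\zeta_*+\varepsilon$, take $I=\{b:(1+\varepsilon)^{-1}\le\zeta_b/\zeta\le1+\varepsilon\}$. By \eqref{omega}, $\cK\lesssim\varepsilon^{-1}\sum_b\omega_b(\zeta^\circ)=o(\sqrt n)$. Since $0\le n_+(\mathcal Q)\le|I|$, with probability tending to one
\[
\#\{b:\zeta_b>(1+\varepsilon)\zeta\}\le\#\{m:s_m>\psi(\zeta)\}\le\#\{b:\zeta_b\ge\zeta/(1+\varepsilon)\}.
\]
The choice $\zeta=(1+2\varepsilon)\zeta^\circ$ gives $s_j\le(1+C\varepsilon)\psi(\zeta^\circ)$. The choice $\zeta=\zeta^\circ/(1+2\varepsilon)$ gives $s_j\ge(1-C\varepsilon)\psi(\zeta^\circ)$, provided this $\zeta$ is at least $\zeta_*+\varepsilon$.

Otherwise $\psi(\zeta^\circ)\le s_*+C\varepsilon$, and $K=o(\sqrt n)$ by \eqref{omega}. It then suffices to show $s_j\ge s_*-o_p(1)$. By Proposition~\ref{pr:iso}, $\|H_0\|\le s_*+o_p(1)$ and
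\[
(2N)^{-1}\tr(\psi(\zeta)-H_0)^{-1}=(c\zeta)^{-1}+o_p(1)\qquad\text{for every fixed }\zeta>\lim\zeta_* .
\]
So the spectral distribution of $H_0$ converges. As $\psi'(\zeta_*)=0$, the derivative of the limiting Stieltjes transform is unbounded near $\lim s_*$, and this point lies in the support. Thus the $(j+2K)$-th singular value of $E_\tau E_0\tp$ is at least $s_*-o_p(1)$. The matrix $\widehat\Sigma_\tau-E_\tau E_0\tp$ has rank at most $2K$, which finishes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{th:clt} and~\ref{th:cluster}}\label{app:clt}
Let $a,b$ range over boundedly many supercritical indices, and let $\zeta\ge\zeta_*+\delta$ take boundedly many values. Put $W_{ab}(\zeta)=\sqrt n\,\nu^{-1}\cE_{ab}$. Following \eqref{Eab}, write $W=W^{\mathrm n}+W^{\mathrm f}$ for its noise part and its factor part.

\paragraph{Step 1: the $W_{ab}(\zeta)$ are jointly asymptotically normal.}
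For $a=(k,\vs)$, the vector $y=M\Lambda x_a$ has blocks
\begin{equation}\label{y}
y_i=-\frac{u_{ki}}{\sqrt2\,\sigma_k}\binom1\vs,\qquad y_t=\frac\nu{\sqrt{2n}}\binom{(wf_{kt}+\vs f_{k,t-\tau})1_{t>\tau}}{\vs(wf_{kt}+\vs f_{k,t+\tau})1_{t\le n}}.
\end{equation}
Since $\E f_{kt}^4\lesssim1$, we have $\max_t|y_t|=O_p(n^{-1/4})$. A sum of $f_{kt}$ over $O(n)$ times has variance $O(n)$, so $n^{-1/2}\sum_{t\in\cT'}y_t=O_p(n^{-1/2})$. By Lemma~\ref{le:quad}, $|x_a|$ is bounded with probability tending to one, and each matrix $\beta$ is within $O_p(n^{-1/2})$ of its mean.

Hence there are events, determined by the factors and of probability tending to one, on which the $x_a$ and their fixed linear combinations are admissible and $\beta=\E\beta+o(1)$. Proposition~\ref{pr:clt} holds for every admissible sequence, so we may apply it conditionally on the factors. By polarisation, $W^{\mathrm n}$ is conditionally asymptotically normal with a deterministic covariance. By Lemma~\ref{le:quad}, $W^{\mathrm f}$ is asymptotically normal. So $W$ is asymptotically normal, and $\mathbf t\tp W(\zeta)\mathbf t$ and $\mathbf t'^\top W(\zeta')\mathbf t'$ have asymptotic covariance
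\begin{equation}\label{covW}
\Cov\big(\mathbf t\tp W^{\mathrm f}(\zeta)\mathbf t,\ \mathbf t'^\top W^{\mathrm f}(\zeta')\mathbf t'\big)+\frac1{\nu\nu'}\,\overline{\cC}\Big(M\Lambda\sum_a\mathbf t_ax_a,\ M'\Lambda'\sum_a\mathbf t_a'x_a\Big).
\end{equation}
Here $\overline\cC$ is \eqref{C} with $\beta$ replaced by $\E\beta$. In Theorem~\ref{th:cluster} we take $\zeta=\zeta'=\zeta_a$. The expression \eqref{covW} is bounded and Lipschitz in $(w,w')$. In particular $W(\zeta)-W(\zeta')=o_p(1)$ whenever $\zeta/\zeta'\to1$.

\paragraph{Step 2: the covariance of the diagonal entries.}
Take $x_a$ at $\zeta_a$ and $x_b$ at $\zeta_b$, where $a=(k,\vs)$ and $b=(l,\vs')$. Then $W^{\mathrm f}_{aa}(\zeta_a)=F_a-\E F_a$. By \eqref{y},
\[
\alpha=\frac{1_{k=l}}{2\sigma_k^2}(\mathsf e_0+\mathsf e_1),\quad\E\beta=\frac{1_{k=l}\,\nu\nu'}2(g_0\mathsf e_0+g_1\mathsf e_1),\quad\mathsf e_0=\begin{pmatrix}1&0\\0&\vs\vs'\end{pmatrix},\quad\mathsf e_1=\begin{pmatrix}0&\vs'\\\vs&0\end{pmatrix}.
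\]
The matrices $\mathsf e_0,\mathsf e_1$ are orthogonal, have squared norm $2$, and satisfy $\cF\mathsf e_m=\nu\nu'r_m\mathsf e_m$. Also
\[
y_i\tp M_{tt}y_i=\frac{w\nu u_{ki}^2}{2\sigma_k^2}\tr Q_t\tp Q_t,\qquad\frac1n\sum_t(\tr Q_t\tp Q_t)^2=2+2\rho .
\]
Substituting in \eqref{C} shows that the asymptotic covariance of $W_{aa}(\zeta_a)$ and $W_{bb}(\zeta_b)$ is $\Omega_{ab}$.

\paragraph{Step 3: conclusion.}
Let $a$, $I$ and $j$ be as in Theorem~\ref{th:cluster}. Fix $\ell\in\R$, and define $\zeta$ by $\psi(\zeta)=\theta_a+\ell h_a/\sqrt n$. Since $D_a=c(\zeta_a+\zeta_{\bar a})\asymp\zeta_a+\sigma_a^2(|\gamma_a|+\zeta_a^{-1})$, we have $h_a/\theta_a\asymp\sigma_a^2/D_a\asymp\omega_a(\zeta_a)$. Therefore
\[
d(\zeta,\zeta_a)\lesssim\omega_a(\zeta_a)/\sqrt n=o\Big(\min_{b\notin I}d(\zeta_a,\zeta_b)\Big).
\]
For $b\notin I$ and large $n$, it follows that $\zeta_b-\zeta$ has the sign of $\zeta_b-\zeta_a$, and that $d(\zeta,\zeta_b)\ge d(\zeta_a,\zeta_b)/2$. By \eqref{omega}, $\cK\lesssim\cK_a(I)+1$, so Proposition~\ref{pr:count} applies with $\delta/2$ in place of $\delta$.

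For $b\in I$ we have $\zeta/\zeta_b\to1$, and \eqref{pi} gives
\[
\sqrt n\,\nu^{-1}\pi_b(\zeta)=(1+o(1))\sqrt n\,\frac{\theta_b-\psi(\zeta)}{h_b}\longrightarrow\frac{\vartheta_b-\ell}{\mathfrak h_b}.
\]
Multiply $\sqrt n\,\nu^{-1}\mathcal Q$ on both sides by $\mathfrak h^{1/2}=\diag(\mathfrak h_b^{1/2})$, which preserves inertia. With probability tending to one, $\sqrt n(s_{j+m}-\theta_a)/h_a>\ell$ then holds if and only if the $m$-th largest eigenvalue of
\[
\diag(\vartheta_b)+\mathfrak h^{1/2}W(\zeta_a)\mathfrak h^{1/2}+o_p(1)
\]
exceeds $\ell$. Applying this to finitely many pairs $(m,\ell)$ gives convergence of the joint distribution function at its continuity points. This proves Theorem~\ref{th:cluster}.

For $I=\{a\}$ the same event reads $W_{aa}(\zeta_a)+o_p(1)>\ell$. Applying this to each $a\in A$ and using Steps 1 and 2 proves Theorem~\ref{th:clt}.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
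By \eqref{root}, $c\zeta_b=\sigma_b^2\max(\gamma_b,0)+O(1/\gamma_{\min})$ uniformly in $b$, and the error is $o(\sqrt{\mu_k})$. So $j(a)=j$, and $d(\zeta_a,\zeta_b)\gtrsim1$ for $b\ne a$. By \eqref{omega}, $\cK_a\lesssim K/\gamma_{\min}=o(\sqrt n)$. Since $\sigma_k|\gamma_k(\tau)|\to\infty$, we have $h_a/\theta_a\sim1/|\gamma_k(\tau)|$ and $\Omega_{aa}=v_k^2+o(1)$. Now apply Theorem~\ref{th:clt} along subsequences, and use $\lambda_j/\theta_a^2-1=(2+o_p(1))(s_j/\theta_a-1)$.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex:gap}]
For both indices, $\zeta_a\sim\sigma_1/\sqrt c$, $h_a\sim\sigma_1^2/2$ and $\omega_a(\zeta_a)\asymp\sigma_1$. Moreover $d(\zeta_a,\zeta_{\bar a})\asymp\sigma_1\gamma_1(\tau)$, and the two centerings differ by $(1+o(1))\sigma_1^2\gamma_1(\tau)$. Apply Theorem~\ref{th:cluster} with both indices in $I$. Since $w\to0$ and $\sigma_1\to\infty$, the noise part of \eqref{covW} vanishes in the limit. Also $\tilde f_a\tp J\tilde f_{\bar a}=0$. Hence $W=\diag(Z,-Z)$ with $Z\sim\mathcal N(0,v^2)$. After recentering at $\bar\theta$, the limiting eigenvalues are $\pm(\kappa+Z)$.
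\end{proof}

\begin{proof}[Verification of Example~\ref{ex:K}]
Here $\theta_a=n^2/2+O(1)$ and $h_a\sim n^2$. For $b\ne a$ we have $\omega_b(\zeta_a)\asymp1$ and $d(\zeta_a,\zeta_b)\to1$. Let $\hat\gamma_k=n^{-1}\sum_{t=1}^nf_{k,t+1}f_{1t}$. The terms of $\widehat\Sigma_1$ that involve noise have norm $O_p(n\sqrt K)$. Therefore
\[
s_1/n^2\ge|\widehat\Sigma_1\mathbf u_1|/n^2=\Big(\sum_k\hat\gamma_k^2\Big)^{1/2}+o_p(n^{-1/2}).
\]
Given the first factor, the $\hat\gamma_k$ with $k\ge2$ are i.i.d.\ centred normal with variance $(1+o_p(1))/n$. As $\hat\gamma_1\to1/2$, the right side equals $\hat\gamma_1+K/n+o_p(n^{-1/2})$. Take $Z_n=\sqrt n(\hat\gamma_1-1/2)$.
\end{proof}

\section{Estimates on resolvents}\label{app:res}
\subsection{Truncation and the norm of the noise}
Choose $\delta_n\to0$ with $\delta_n\sqrt n\to\infty$ and $\delta_n^{-4}\E\epsilon^41_{|\epsilon|>\delta_n\sqrt n}\to0$, where $\epsilon=\epsilon_{11}$. With probability tending to one, no entry of $\bE$ exceeds $\delta_n$ in absolute value. The variable $\epsilon1_{|\epsilon|\le\delta_n\sqrt n}$ has mean $o(n^{-3/2})$ and variance $1-o(n^{-1})$. So truncating and standardising the entries changes $\bE$ by $o(n^{-1})(1+\|\bE\|)$ in norm, with probability tending to one.

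From now on $\epsilon_{it}$ denotes the truncated and standardised variables. After doubling $\delta_n$, they satisfy $|\epsilon_{it}|\le\delta_n\sqrt n$. Their fourth powers are uniformly integrable, and their first four moments converge to the original ones. A probability is called \emph{overwhelming} if it is $1-O(n^{-C})$ for every $C$.

\begin{lemma}\label{le:norm}
For each $\varepsilon>0$, with overwhelming probability $\|\bE\|\le1+\sqrt c+\varepsilon$ and $\|H_0\|\le s_*+\varepsilon$.
\end{lemma}

\begin{proof}
We use three published results.
\begin{enumerate}
\item[(i)] \citet[Theorem 5.9]{BS}. Consider an $N\times n$ matrix of independent centred entries that are uniformly $o(\sqrt n)$, with bounded fourth moments and a common variance tending to $v^2$. With overwhelming probability its norm is at most $(v(1+\sqrt c)+\varepsilon)\sqrt n$.
\item[(ii)] \citet{WY}. For $\tau=1$ and a fixed bounded noise law of mean $0$ and variance $1$, $\|E_1E_0\tp\|\to\lim s_*$ almost surely.
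\item[(iii)] \citet[Theorem 2]{BBLM}. Let $Z$ be a function of independent variables, and let $Z_\iota'$ be its value after resampling the $\iota$-th one. Let $V^+=\sum_\iota\E'(Z-Z_\iota')_+^2$, where $\E'$ integrates over the resampled variable. Then $\|(Z-\E Z)_+\|_{L^q}\lesssim(q\|V^+\|_{L^{q/2}})^{1/2}$ for $q\ge2$.
\end{enumerate}
The first bound is (i). For the second, write $\epsilon_{it}=\epsilon_{it}'+\epsilon_{it}''$, where $\epsilon_{it}'$ is the original variable truncated at a large constant and centred. The limiting variance of $\epsilon_{it}''$ is as small as we like, and it is zero only if $\epsilon_{it}''=0$ for large $n$. By (i), it therefore suffices to treat centred entries $\epsilon'_{it}$ of variance at most $1$, bounded by a constant $L\ge1$.

Let $\epsilon^*$ take the values $2L$ and $-1/(2L)$, with mean $0$ and hence variance $1$. For $m\ge3$,
\[
\E(\epsilon^*)^m\ge\frac{(2L)^m-1}{1+4L^2}\ge L^{m-2}\ge|\E(\epsilon')^m|.
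\]
Put $k=\lceil\log^2n\rceil$ and $n'=n+20k^2$, and let
\[
C=\sum_{t\le n}\boldsymbol\epsilon'_{t+\tau}\boldsymbol\epsilon_t'^\top,\qquad C_*=\sum_{t\le n'}\boldsymbol\epsilon^*_{t+1}\boldsymbol\epsilon_t^{*\top},
\]
where the $\epsilon_{it}^*$ are i.i.d.\ copies of $\epsilon^*$. We claim that
\begin{equation}\label{momcomp}
\E\tr(CC\tp)^k\le\E\tr(C_*C_*\tp)^k .
\end{equation}
Expand the left side over row indices and times $t_1,\dots,t_{2k}$. Group the time tuples by their pattern, meaning the coincidences among the $4k$ numbers $t_r,t_r+\tau$. The expectation of a term depends only on the pattern and the row indices. It is a product of moments, so it is at most the corresponding nonnegative product for $\epsilon^*$.

For a given pattern, the edges $t_r\to t_r+\tau$ form some number $d$ of disjoint directed paths, with at most $4k$ vertices in total. At most $n^d$ tuples have this pattern. At lag one, every vertex-disjoint placement of these paths in $\{1,\dots,n'+1\}$ realises the same pattern. There are at least $(n'-4k-16k^2)^d\ge n^d$ such placements. This proves \eqref{momcomp}.

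Let $Z=\|C_*\|/n$, and let $\mathsf E_*$ be the $N\times(n'+1)$ matrix $(\epsilon_{it}^*)$. The standard net bound \citep[Theorem 4.4.5]{V} gives $\E\|\mathsf E_*\|^{q}\le(Cn)^{q/2}$ for $1\le q\le n$. With (ii), this implies $\E Z=s_*+o(1)$.

Choose unit vectors $x,y$ with $nZ=x\tp C_*y$. This bilinear form is affine in each single $\epsilon_{it}^*$. The coefficient is $x_i\,y\tp\boldsymbol\epsilon^*_{t-1}+y_i\,x\tp\boldsymbol\epsilon^*_{t+1}$, with terms outside the range omitted. Hence $V^+\lesssim\|\mathsf E_*\|^2/n^2$, and (iii) gives $\|Z\|_{L^{2k}}\le s_*+o(1)$. By \eqref{momcomp} and Markov's inequality,
\[
\mathbb P(\|C\|/n>s_*+\varepsilon)\le N\Big(\frac{s_*+o(1)}{s_*+\varepsilon}\Big)^{2k},
\]
which is smaller than any power of $n$.
\end{proof}

\subsection{Expansions in one entry}
Put $\varepsilon=(\psi(\zeta_*+\delta)-s_*)/4$. For $m=1,2,3$, let $\cB_m$ be the event that $\|H_0\|\le s_*+m\varepsilon$ and $\|\bE\|\le1+\sqrt c+m$. On $\cB_3$, the matrix $G_0=(z-H_0)^{-1}$ has norm $O(1/\zeta)$, and
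\[
G=\begin{pmatrix}G_0&-G_0\bE J\\-J\bE\tp G_0&J+J\bE\tp G_0\bE J\end{pmatrix}.
\]
Off $\cB_3$ we redefine $G=M$. By this formula and \eqref{GM}, uniformly in $\zeta\ge\zeta_*+\delta$,
\begin{equation}\label{bounds}
\|G\Lambda\|+\|M\Lambda\|+\|\Lambda(G-M)\Lambda\|\lesssim1 .
\end{equation}
Let $\cB$ be the event that $\cB_1$ holds and no entry was truncated. On $\cB$, the resolvent identity and the bound on $G\Lambda$ show that the truncation step changed $\Lambda G\Lambda$ by $o(n^{-1})$ in norm. It therefore suffices to prove Propositions~\ref{pr:iso} and~\ref{pr:clt} for the truncated variables.

For a pair $(i,t)$, write $e=n^{-1/2}\epsilon_{it}$, $B=B_{it}$ and $\partial=\partial/\partial e$, so that $\partial G=-GBG$. An unlabelled sum runs over all pairs $(i,t)$. We expand in $e$ on the event that the array with $e=0$ lies in $\cB_2$. This event is independent of $e$ and contains $\cB_1$. On it the array stays in $\cB_3$ for all $|e|\le\delta_n$. All quantities below are polynomially bounded, uniformly in $\zeta$. By Lemma~\ref{le:norm}, the complementary events contribute less than any power of $n$, and we omit them.

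Let $F_{[k]}=\sup_{|e|\le\delta_n}|\partial^kF|$, which does not depend on $e$. We use two inequalities:
\begin{align}
\Var F&\lesssim\sum\E\big(n^{-1}|\partial F|^2+n^{-2}F_{[2]}^2\big),\label{ES}\\
|\E\,eF-n^{-1}\E\,\partial F|&\lesssim n^{-3/2}\E|\partial^2F|+n^{-2}\E F_{[3]}.\label{IBP}
\end{align}
The first follows from the Efron--Stein bound $\Var F\le\sum\E(F-F|_{e=0})^2$ and Taylor's formula at $e=0$. The second follows from Taylor's formula alone. In both we return from $e=0$ to the true value by $|\partial^kF|_{e=0}\le|\partial^kF|+|e|F_{[k+1]}$.

For a vector $v$, put $[v]=|v_i|+|v_t|$. Then
\begin{equation}\label{sums}
|Bv|\le[v],\qquad\sum[v]^2\lesssim n|v|^2,\qquad\sum(v\tp Bv')^2\lesssim|v|^2|v'|^2 .
\end{equation}
If $v=G\Lambda x$, the resolvent identity gives
\begin{equation}\label{stab}
|v(e')-v(e)|\lesssim|e'-e|\,[v(e)].
\end{equation}
So $[v]$ changes by a bounded factor as $e$ varies.

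Define $\langle R\rangle_{\mathrm s}=n^{-1}\sum_iR_{ii}$, $\langle R\rangle_{\mathrm t}=n^{-1}\sum_tR_{tt}$ and
\[
\cS[R]=\sum_iP_i\langle R\rangle_{\mathrm t}P_i\tp+\sum_tQ_t\langle R\rangle_{\mathrm s}Q_t\tp .
\]
Then $\cS[M]=S$, and
\begin{equation}\label{BRB}
\Big\|n^{-1}\sum BRB-\cS[R]\Big\|\lesssim\|R\|/n .
\end{equation}
Indeed, the difference is $n^{-1}\sum(P_iR_{ti}Q_t\tp+Q_tR_{it}P_i\tp)$, a sum of eight transposed submatrices of $R/n$.

For $2\times2$ matrices $\mathsf a,\mathsf b$ and $R=\sum_iP_i\mathsf aP_i\tp+\sum_tQ_t\mathsf bQ_t\tp$, we have
\begin{equation}\label{MRM}
\langle MRM'\rangle_{\mathrm s}=\eta\,\mathsf a,\qquad\langle MRM'\rangle_{\mathrm t}=\cF\mathsf b .
\end{equation}
To see the second identity, let $\mathsf S$ be the $n\times n$ matrix with entries $1_{s'=s+\tau}$. The lower blocks of $R$ and $M$ are
\[
\begin{pmatrix}\mathsf b_{11}I&\mathsf b_{12}\mathsf S\\\mathsf b_{21}\mathsf S\tp&\mathsf b_{22}I\end{pmatrix}\qquad\text{and}\qquad\nu\begin{pmatrix}wI&I\\I&wI\end{pmatrix}.
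\]
Multiply out and use $\tr\mathsf S=\tr\mathsf S^2=0$ and $\tr\mathsf S\mathsf S\tp=\rho n$.

\subsection{Laws for one and two resolvents}
Proposition~\ref{pr:iso} is contained in parts (a) and (b) of the next lemma.

\begin{lemma}\label{le:laws}
Let $x,x'$ and $R$ be deterministic and bounded in norm. Put $v=G\Lambda x$, $y=M\Lambda x$, $v'=G'\Lambda'x'$ and $y'=M'\Lambda'x'$. The following hold uniformly in $\zeta,\zeta'\ge\zeta_*+\delta$.
\begin{enumerate}
\item[(a)] $\E|n^{-1}\tr R(G-M)|^2\lesssim n^{-2}$.
\item[(b)] $F=x\tp\Lambda(G-M)\Lambda x'$ satisfies $\E F^2\lesssim n^{-1}$ and $\E F^4=o(n^{-1})$.
\item[(c)] $\sum_iv_iv_i'^\top=\cR(\alpha+\eta\beta)+o_p(1)$ and $\sum_tv_tv_t'^\top=\cR(\beta+\cF\alpha)+o_p(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $F=n^{-1}\tr RG$ we have $\sum|\partial F|^2\lesssim n^{-2}\|GRG\|_F^2\lesssim n^{-1}$ and $F_{[2]}\lesssim n^{-1}$. So $\Var F\lesssim n^{-2}$ by \eqref{ES}. In particular $\cS[G]$ is within $O(n^{-1})$ of its mean in $L^2$.

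Next apply \eqref{IBP} to $F=\tr RMBG$, for which $F_{[3]}\lesssim1$. The trace $\partial^2F=2\tr RMBGBGBG$ contains three factors $B$, each of which exchanges $i$ and $t$. So every term in its block expansion contains an $(i,t)$ or $(t,i)$ block of $G$ or of $GRM$. By Cauchy--Schwarz, $\sum|\partial^2F|\lesssim n^{3/2}$. With \eqref{GM} and \eqref{BRB}, the matrix $\Delta=\E G-M$ therefore satisfies
\begin{equation}\label{sce}
n^{-1}\tr R\Delta=n^{-1}\tr RM\cS[\Delta](M+\Delta)+O(n^{-1}).
\end{equation}
Let $\|\Delta\|_*=\sup_{\|R\|\le1}|n^{-1}\tr R\Delta|$, so that $\|\cS[\Delta]\|\lesssim\|\Delta\|_*$. By \eqref{sce} and \eqref{MRM} with $\zeta'=\zeta$,
\[
\langle\Delta\rangle_{\mathrm s}=\eta\langle\Delta\rangle_{\mathrm t}+O(\|\Delta\|_*^2+n^{-1}),\qquad\langle\Delta\rangle_{\mathrm t}=\cF\langle\Delta\rangle_{\mathrm s}+O(\|\Delta\|_*^2+n^{-1}).
\]
Since $\|\cR\|\lesssim1$, we get $\|\cS[\Delta]\|\lesssim\|\Delta\|_*^2+n^{-1}$. Then \eqref{sce} gives $\|\Delta\|_*\lesssim\|\Delta\|_*^2+n^{-1}$. For fixed $n$, $\|\Delta\|_*$ is continuous in $\zeta$ and tends to $0$ as $\zeta\to\infty$, because $G$ and $M$ both tend to $\diag(0,J)$. Hence $\|\Delta\|_*\lesssim n^{-1}$ for all $\zeta\ge\zeta_*+\delta$.

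(b) Take $\zeta'=\zeta$. Then $\partial F=-v\tp Bv'$ and $F_{[2]}\lesssim[v][v']\lesssim1$. By \eqref{sums}, $\sum|\partial F|^2\lesssim1$ and $\sum F_{[2]}^2\lesssim n$, so $\Var F\lesssim n^{-1}$.

For the mean, write $F=-v\tp(X+S)y'$ and apply \eqref{IBP} to $v\tp By'$. Its derivatives are $O([v][y'])$, and $\sum[v][y']\lesssim n$. With \eqref{BRB} and (a),
\[
\E F=\E\,v\tp(\cS[G]-S)y'+O(n^{-1/2})=O(n^{-1/2}).
\]

For the fourth moment, note that $(F^2)_{[2]}\lesssim F_{[1]}^2+F_{[0]}F_{[2]}$, where $F_{[1]}\le|\partial F|+2\delta_nF_{[2]}$ and $F_{[0]}\le|F|+C\delta_n$. Therefore
\[
\sum(F^2)_{[2]}^2\lesssim1+n\delta_n^2+nF^2,\qquad\sum|\partial(F^2)|^2\lesssim F^2 .
\]
Now \eqref{ES} gives $\Var(F^2)\lesssim n^{-2}+\delta_n^2/n$, as required.

(c) Let $F=v\tp Rv'$. Then $\partial F=-v\tp BGRv'-v\tp RG'Bv'$ and $F_{[2]}\lesssim[v]+[v']$. So $\Var F\lesssim n^{-1}$ by \eqref{sums} and \eqref{ES}.

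By \eqref{GM}, $F=y\tp Rv'-v\tp(X+S)MRv'$. Apply \eqref{IBP} to $v\tp BMRv'$, whose derivatives are $O([v]([v']+[MRv']))$. This gives
\[
\E F=\E\,y\tp Rv'+\E\,v\tp(\cS[G]-S)MRv'+\E\,v\tp\cS[MRG']v'+O(n^{-1/2}).
\]
By (a) and (b), the right side equals $y\tp Ry'+\E\,v\tp\cS[MRM']v'+o(1)$. Take $R$ as in \eqref{MRM}. Then $\Theta_{\mathrm s}=\E\sum_iv_iv_i'^\top$ and $\Theta_{\mathrm t}=\E\sum_tv_tv_t'^\top$ satisfy
\[
\Theta_{\mathrm s}=\alpha+\eta\Theta_{\mathrm t}+o(1),\qquad\Theta_{\mathrm t}=\beta+\cF\Theta_{\mathrm s}+o(1).
\]
Solving this system proves (c).
\end{proof}

\section{Limit theorems for quadratic forms}\label{app:forms}
Both proofs below derive a differential equation for a characteristic function. They share a Lindeberg bound. Suppose the variables $\epsilon_\iota$ have uniformly integrable fourth powers, and let $\varrho_\iota\ge0$ be independent of $\epsilon_\iota$, with $\sum\E\varrho_\iota^2\lesssim1$ and $\sum\E\varrho_\iota^3\to0$. Then $\Upsilon_\iota=(1+\epsilon_\iota^2)\varrho_\iota$ satisfies
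\begin{equation}\label{Lind}
\sum\E\Upsilon_\iota^2\lesssim1,\qquad\sum\E\,\Upsilon_\iota^2\min(1,\Upsilon_\iota)\to0 .
\end{equation}
To see this, bound the minimum by $1$ when $|\epsilon_\iota|>L$ and by $\Upsilon_\iota$ otherwise. Then let $n\to\infty$, and finally $L\to\infty$.

\begin{proof}[Proof of Lemma~\ref{le:quad}]
By approximation in $L^2$ we may assume that $A$ is a finite matrix. We have $\|A\|_F^2\lesssim n$ and
\[
\Var(\xi\tp A\xi)=2\|A\|_F^2+(\E\xi_{11}^4-3)\sum_\iota A_{\iota\iota}^2\lesssim n .
\]
Put $L_\iota=\sum_{\iota'\ne\iota}A_{\iota\iota'}\xi_{\iota'}$ and
\[
U_\iota=n^{-1/2}\big(A_{\iota\iota}(\xi_\iota^2-1)+\xi_\iota L_\iota\big),\qquad V_\iota=U_\iota+n^{-1/2}\xi_\iota L_\iota .
\]
Then $Z=\sum U_\iota$, and $Z-V_\iota$ does not involve $\xi_\iota$. Also $\E_\iota U_\iota=0$, where $\E_\iota$ integrates over $\xi_\iota$. The variables $\varrho_\iota=n^{-1/2}(|A_{\iota\iota}|+|L_\iota|)$ satisfy $\sum\E\varrho_\iota^2\lesssim1$ and $\sum\E\varrho_\iota^3\lesssim n^{-1/2}$, because each row of $A$ has norm at most $\|A\|$. Expanding $e^{\ii uV_\iota}$ and using \eqref{Lind}, we get, uniformly for $|u|\le1$,
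\[
\E Ze^{\ii uZ}=\ii u\,\E\Big[e^{\ii uZ}\sum\E_\iota U_\iota V_\iota\Big]+o(1).
\]
The inner sum equals
\[
n^{-1}\sum\big((\E\xi_{11}^4-1)A_{\iota\iota}^2+3\,\E\xi_{11}^3\,A_{\iota\iota}L_\iota+2L_\iota^2\big).
\]
Its mean is $\Var Z$. Its variance is $O(n^{-1})$, because the off-diagonal part of $A$ has bounded norm and squared Frobenius norm $O(n)$. So $\frac d{du}\E e^{\ii uZ}=-u\Var Z\;\E e^{\ii uZ}+o(1)$, and integration proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:clt}]
Let $Z=\sqrt n\,\Psi$, where $\Psi=\sum'\mathbf t'\,x'^\top\Lambda'(G'-M')\Lambda'x'$. Here $\sum'$ runs over the given pairs, and the $\mathbf t'$ are fixed real coefficients. Put $\Phi=e^{\ii uZ}$ with $|u|\le1$. Fix one pair $(\zeta,x)$, and let $Z_x=\sqrt n\,x\tp\Lambda(G-M)\Lambda x$. We show that, uniformly in $u$,
\begin{equation}\label{goal}
\E Z_x\Phi=\ii u\,{\sum}'\mathbf t'\,\cC(y,y')\,\E\Phi+o(1).
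\end{equation}
Summing \eqref{goal} over the pairs and integrating in $u$ proves the proposition.

\emph{Step 1: bounds.} Let $\varphi=v\tp By$. By \eqref{GM}, \eqref{BRB} and Lemma~\ref{le:laws}(a),
\begin{equation}\label{Zx}
Z_x=-\sum\big(\epsilon_{it}\varphi-n^{-1/2}\partial\varphi\big)+O_{L^1}(n^{-1/2}).
\end{equation}
Put $p_i=\sum'(|v_i'|+|y_i'|)$ and $q_t=\sum'(|v_t'|+|y_t'|)$, so that $\sum_ip_i^2+\sum_tq_t^2\lesssim1$. The fourth-moment bound in Lemma~\ref{le:laws}(b), applied to coordinate vectors, shows that the largest coordinate of $v-y$ is $o_p(1)$. With admissibility, this gives $\max_tq_t=o_p(1)$.

For a fixed pair $(i,t)$, write $\epsilon=\epsilon_{it}$ and let $\E_\epsilon$ integrate over $\epsilon$. Let $p,q$ and $\Phi_0$ be the values of $p_i,q_t$ and $\Phi$ at $e=0$. Put
\[
\Gamma=(p+q)^2,\qquad\varrho=pq+n^{-1/2}\Gamma,\qquad\Upsilon=(1+\epsilon^2)\varrho .
\]
By \eqref{stab}, $\Gamma\asymp(p_i+q_t)^2$ and $pq\le p_iq_t+C|e|\Gamma$. Consequently
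\[
\Gamma\lesssim1,\qquad\sum\Gamma\lesssim n,\qquad\sum\E\varrho^2\lesssim1,\qquad\sum\E\varrho^3\lesssim\E\max_tq_t+n^{-1/2}\to0,
\]
and \eqref{Lind} applies. Let $\varphi_k$ and $\Psi_k$ be the Taylor coefficients of $\varphi$ and $\Psi$ at $e=0$. Since
\[
\partial^k\varphi=(-1)^kk!\,v\tp(BG)^kBy,\qquad\partial^k\Psi=(-1)^kk!\,{\sum}'\mathbf t'\,v'^\top(BG')^{k-1}Bv',
\]
we have $|\varphi_0|+|\Psi_1|\lesssim pq$, and $\varphi_{[k]}+\Psi_{[k]}\lesssim\Gamma$ for $1\le k\le4$.

\emph{Step 2: expansion in one entry.} Let $m_3=\E\epsilon^3$ and $m_4=\E\epsilon^4$. Taylor's formula gives
\begin{gather}
\epsilon\varphi-n^{-1/2}\partial\varphi=U+n^{-1}(\epsilon^3-2\epsilon)\varphi_2+O\big(n^{-3/2}(1+\epsilon^4)\Gamma\big),\label{tay}\\
Z-Z|_{e=0}=V+O(\delta_n\Upsilon),\notag
\end{gather}
where
\[
U=\epsilon\varphi_0+n^{-1/2}(\epsilon^2-1)\varphi_1,\qquad V=\epsilon\Psi_1+n^{-1/2}\epsilon^2\Psi_2 .
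\]
Here $|U|+|V|\lesssim\Upsilon$, so $|\Phi-\Phi_0|\lesssim\min(1,\Upsilon)$. The remainder in \eqref{tay} sums to $O(n^{-1/2})$ in $L^1$.

Consider the middle term of \eqref{tay}, multiplied by $\Phi$. Replacing $\Phi$ by $\Phi_0$ costs at most a constant times
\[
n^{-1}\sum\E\,\Gamma(1+|\epsilon|^3)\min(1,\Upsilon).
\]
This tends to zero by splitting at $|\epsilon|=L$ as in \eqref{Lind}, since $n^{-1}\Gamma\varrho\le n^{-1/2}\varrho^2$. We can now integrate over $\epsilon$. Then we return from $\varphi_2\Phi_0$ to $\frac12\partial^2\varphi\,\Phi$, at the same cost plus $O(n^{-1/2})$. So the middle terms contribute $\frac{m_3}{2n}\E[\Phi\sum\partial^2\varphi]+o(1)$.

For the first term of \eqref{tay}, $\E_\epsilon U=0$ and \eqref{Lind} give
\[
\sum\E U\Phi=\sum\E U(\Phi-\Phi_0)=\ii u\sum\E[\Phi_0\,\E_\epsilon UV]+o(1),
\]
where
\[
\E_\epsilon UV=\varphi_0\Psi_1+m_3n^{-1/2}(\varphi_0\Psi_2+\varphi_1\Psi_1)+(m_4-1)n^{-1}\varphi_1\Psi_2 .
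\]
Define, at the true value of $e$,
\[
\cV=\varphi\,\partial\Psi+\frac{m_3}{\sqrt n}\Big(\frac12\varphi\,\partial^2\Psi+\partial\varphi\,\partial\Psi\Big)+\frac{m_4-3}{2n}\,\partial\varphi\,\partial^2\Psi .
\]
Taylor's formula gives
\[
\E_\epsilon[\varphi\,\partial\Psi]=\varphi_0\Psi_1+2n^{-1}\varphi_1\Psi_2+O(n^{-1}\Gamma pq+n^{-3/2}\Gamma^2).
\]
Because $\E e=0$, each of the other three products in $\cV$ has $\E_\epsilon$-mean equal to its value at $e=0$, up to $O(n^{-1}\Gamma^2)$. Hence $\E_\epsilon UV=\E_\epsilon\cV+O(n^{-1/2}\varrho^2)$. Since $|\cV|\lesssim\Upsilon^2$, \eqref{Lind} lets us replace $\Phi_0$ by $\Phi$ again. By \eqref{Zx},
\begin{equation}\label{stein}
\E Z_x\Phi=-\E\Big[\Phi\Big(\frac{m_3}{2n}\sum\partial^2\varphi+\ii u\sum\cV\Big)\Big]+o(1).
\end{equation}
Both $n^{-1}\sum\partial^2\varphi$ and $\sum\cV$ are bounded, by \eqref{sums} and Cauchy--Schwarz. It remains to evaluate them in probability.

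\emph{Step 3: the main term.} We have
\[
\sum\varphi\,\partial\Psi=-2\,{\sum}'\mathbf t'\Big[\Big\langle\sum_iv_iv_i'^\top,\sum_ty_tv_t'^\top\Big\rangle+\Big\langle\sum_iy_iv_i'^\top,\sum_tv_tv_t'^\top\Big\rangle\Big].
\]
By Lemma~\ref{le:laws}(b) and (c), the bracket equals
\[
\langle\cR(\alpha+\eta\beta),\beta\rangle+\langle\alpha,\cR(\beta+\cF\alpha)\rangle+o_p(1).
\]
As $\cR$ is self-adjoint, twice this expression is the sum of the first two terms of \eqref{C}.

\emph{Step 4: the fourth-cumulant term.} Expanding $v\tp BGBy$ in blocks gives
\[
|\partial\varphi+y_i\tp M_{tt}y_i|\lesssim p_iq_t+q_t^2+p_i|v_i-y_i|+p_i^2\|G_{tt}-M_{tt}\| .
\]
By Step 1 and Lemma~\ref{le:laws}(b), and by the same argument for $\Psi$,
\begin{equation}\label{diagapprox}
\frac1n\sum\big(\partial\varphi+y_i\tp M_{tt}y_i\big)^2=o_p(1),\qquad\frac1n\sum\Big(\frac12\partial^2\Psi-{\sum}'\mathbf t'\,y_i'^\top M_{tt}'y_i'\Big)^2=o_p(1).
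\end{equation}
By Cauchy--Schwarz, the last term of $\cV$ therefore sums to $-\sum'\mathbf t'$ times the last term of \eqref{C}, up to $o_p(1)$.

\emph{Step 5: the third-moment terms vanish.} By admissibility and Lemma~\ref{le:laws}(b), for every window $\cT'$ and every one of the given pairs,
\begin{equation}\label{avg}
n^{-1/2}\sum_{t\in\cT'}y_t'=o(1),\qquad n^{-1/2}\sum_{t\in\cT'}v_t'=o_p(1).
\end{equation}
Since $\sum\varphi^2+\sum(\partial\Psi)^2\lesssim1$, we may use \eqref{diagapprox} in the middle term of $\cV$. It becomes a combination of the sums
\[
n^{-1/2}\sum(y_i'^\top M_{tt}'y_i')(v_i\tp y_t+y_i\tp v_t)\qquad\text{and}\qquad n^{-1/2}\sum(y_i\tp M_{tt}y_i)\,v_i'^\top v_t' .
\]
The matrices $M_{tt}$ and $M_{tt}'$ are constant on windows, and $\sum_ip_i^3\lesssim1$. So these sums are $o_p(1)$ by \eqref{avg}.

Finally,
\[
\tfrac12\partial^2\varphi=v_i\tp G_{tt}G_{ii}y_t+v_t\tp G_{ii}G_{tt}y_i+O\big(\|G_{it}\|(p_i^2+q_t^2)\big).
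\]
We have $\sum_t\|G_{it}\|\lesssim\sqrt n$ and $\sum_i\|G_{it}\|\lesssim\sqrt n$, so the remainder contributes $O(n^{-1/2})$ to $n^{-1}\sum\partial^2\varphi$. Replacing $G_{tt}$ and $G_{ii}$ by $M_{tt}$ and $M_{ii}$ costs
\[
n^{-1}\sum p_iq_t\big(\|G_{tt}-M_{tt}\|+\|G_{ii}-M_{ii}\|\big)=O_p(n^{-1/2}),
\]
by Cauchy--Schwarz and Lemma~\ref{le:laws}(b). What remains is a bounded multiple of
\[
\Big(n^{-1/2}\sum_iv_i\Big)\tp\Big(n^{-1/2}\sum_ty_t\Big)+\Big(n^{-1/2}\sum_iy_i\Big)\tp\Big(n^{-1/2}\sum_tv_t\Big),
\]
which is $o_p(1)$ by \eqref{avg}.

Steps 3 to 5 show that $n^{-1}\sum\partial^2\varphi=o_p(1)$ and $\sum\cV=-\sum'\mathbf t'\cC(y,y')+o_p(1)$. Inserting these in \eqref{stein} gives \eqref{goal}.
\end{proof}
\end{appendices}

\end{document}
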